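\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Tangential vector fields at an infinite type point]{On the Kim--Ninh theorem
for tangential holomorphic vector fields at an infinite type point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32M05; Secondary 32H02, 32H50, 32V40.}
\keywords{Holomorphic vector field, stability group, infinite type point.}

\begin{abstract}
We give a short proof of the theorem of Kim and Ninh that, for a class of smooth
hypersurface germs of infinite type in $\CC^2$, a tangent holomorphic vector field
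vanishing at the base point is an infinitesimal rotation. The statement has to allow a
holomorphic change of coordinates, and we show that it is false otherwise. With this
correction, one of its three hypotheses can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=\{\rho=0\}$ be a smooth real hypersurface germ at the origin of $\CC^2$. A vector
field
$$
H=h_1(z_1,z_2)\frac{\partial}{\partial z_1}+h_2(z_1,z_2)\frac{\partial}{\partial z_2}
$$
with holomorphic coefficients is called {\it tangent} to $M$ when $\re(H\rho)=0$ on $M$.
If also $H(0)=0$, then the flow of $H$ lies in the {\it stability group} $\Aut(M,0)$,
which consists of the germs of biholomorphisms that fix $0$ and preserve $M$.

Interest in these fields comes from the conjecture of Greene and Krantz \cite{GK} that the
automorphism orbits of a smoothly bounded pseudoconvex domain do not accumulate at
boundary points of infinite type in the sense of D'Angelo \cite{D}. Its local counterpart,
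studied in \cite{BJS, KN}, is the following.

\begin{problem}
Which tangent holomorphic vector fields can vanish at a point of infinite type?
\end{problem}

For a large class of germs, the answer of Kim and Ninh \cite{KN} is that only rotations
can. In the rigid case it reads as follows (\cite[Theorem 1]{KN}, with the conclusion
formulated as in \cite[Theorem 3]{HN}).

\begin{theorem}\label{T0}
Let $M=\{\re z_1+P(z_2)=0\}$, where $P$ is $\mathcal C^\infty$ smooth, is positive for
$z_2\ne0$, and vanishes to infinite order at $0$. Let $H\not\equiv0$ be a holomorphic
vector field tangent to $M$ with $H(0)=0$. Then, after a holomorphic change of the
variable $z_2$ alone, $H=i\beta z_2\,\partial/\partial z_2$ for some real $\beta\neq0$,
and $P(z_2)=P(|z_2|)$.
\end{theorem}

Our subject is their main theorem \cite[Theorem 3]{KN}, in which the defining function
may also depend on $\im z_1$. The argument in \cite{KN} compares leading terms in the
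tangency equation. It rests on five lemmas, the central one of which takes seven cases.
Ninh, Chu and Mai \cite{NCM} extended that lemma, by the same case analysis, to prove
under weaker smoothness assumptions that the fields in question form a space of dimension
at most one. The lemma is used again by Ninh \cite{N1} and by Hayashimoto and Ninh
\cite{HN}.

We avoid it by studying automorphisms first. We show that an element of $\Aut(M,0)$ is
determined by a single derivative, which has modulus one. The flow of $H$ is therefore
periodic, and averaging turns it into a rotation. Stability groups were described earlier
for rigid models in \cite{HN}, and for an explicit non-rigid family in \cite{N2}.

The proof is self-contained, but several ideas in it are borrowed. Testing at the points
where $\im z_1=\alpha P(z_2)$, and integrating $P'/P$ to contradict flatness, come from
\cite{KN}. The invariance of the line $z_1=0$ appears for vector fields in
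\cite[Claim 1]{N1}. The first assertion of our Lemma \ref{l2}, with its proof, is
\cite[Lemma 1]{HN}. The second adapts the use of Leau--Fatou orbits in
\cite[Lemma 3]{HN} to a nonconstant multiplier. The averaging is the classical device of
H.~Cartan and Bochner \cite{Bo}. The main new step is the interpolation argument in
Lemma \ref{l3}.

\section{Main results}

We state the results here and prove them in Sections 3 and 4. Throughout, $M$ is the germ
at $0$ of the zero set of
\begin{equation}\label{eq:rho}
\rho(z_1,z_2)=\re z_1+P(z_2)+(\im z_1)\,Q(z_2,\im z_1),
\end{equation}
where $P$ and $Q$ are real-valued and $\mathcal C^\infty$ smooth, and $Q(0,0)=0$. The
hypotheses of \cite[Theorem 3]{KN} are:
\begin{itemize}
\item[(i)] $P(z_2)>0$ whenever $z_2\neq0$;
\item[(ii)] $P$ vanishes to infinite order at $0$;
\item[(iii)] $\dfrac{\partial^NQ}{\partial z_2^N}(0,0)=0$ for all $N\geq1$.
\end{itemize}
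For $\phi=(\phi_1,\phi_2)\in\Aut(M,0)$, put
$\lambda(\phi)=\dfrac{\partial\phi_2}{\partial z_2}(0)$.

\begin{theorem}\label{T1}
Assume {\rm (i)} and {\rm (ii)}. Then $\lambda$ is an injective homomorphism from
$\Aut(M,0)$ to the unit circle.
\end{theorem}

From this we deduce the theorem of Kim and Ninh, in the following corrected form.

\begin{theorem}\label{T2}
Assume {\rm (i)} and {\rm (ii)}, and let $H\not\equiv0$ be a holomorphic vector field
tangent to $M$ with $H(0)=0$. Then there are a real number $\beta\ne0$ and holomorphic
coordinates $(\zeta_1,\zeta_2)$ centered at $0$ such that
$$
H=i\beta\zeta_2\frac{\partial}{\partial\zeta_2}.
$$
In these coordinates $M$ has a defining function $\tilde\rho$ of the form \eqref{eq:rho}
which satisfies {\rm (i)--(iii)} and
$\tilde\rho(\zeta_1,\zeta_2)=\tilde\rho(\zeta_1,|\zeta_2|)$.

If $\rho$ also satisfies {\rm (iii)}, then $\zeta_1-z_1$ can be taken divisible by
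$z_1^2$, and $h_1$ is divisible by $z_1^2$.
\end{theorem}

\begin{remark}[The correction]
In the arXiv version of \cite{KN}, the conclusion is asserted under (i)--(iii) in the
original coordinates. In \cite{N1} it is quoted with a change of the variable $z_2$.
Neither version is true. Example \ref{ex1} refutes the first. Example \ref{ex2} refutes
both, and shows that the exponent $2$ in Theorem \ref{T2} cannot be raised.

No valid instance of the literal conclusion is lost. That conclusion includes the identity
$\rho(z_1,z_2)=\rho(z_1,|z_2|)$, and whenever this identity holds we do obtain
$H=i\beta z_2\,\partial/\partial z_2$ in the original coordinates (Remark \ref{r:sym}).
\end{remark}

\begin{remark}[Conventions]
We write $P'=\partial P/\partial z_2$. The symbol $O(|z_2|^\infty)$ means $O(|z_2|^N)$ for
every $N$. By (ii), both $P$ and $P'$ are of this size. We often use the elementary fact
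that two smooth defining functions of $M$ differ by a smooth nonvanishing real factor.
\end{remark}

\begin{example}\label{ex1}
Let $Q=0$ and $P=\exp(-1/|\xi|^2)$, where $\xi=e^{z_2}-1$. Then (i)--(iii) hold. The field
$H=i(1-e^{-z_2})\,\partial/\partial z_2$ satisfies $H\xi=i\xi$, so it is tangent to $M$.
It vanishes at $0$ but is not linear.
\end{example}

\begin{example}\label{ex2}
Put
$$
W=\frac{z_1}{1+z_1z_2},\qquad r=\re W+e^{-1/|z_2|^2},\qquad
H=iz_1^2z_2\frac{\partial}{\partial z_1}+iz_2\frac{\partial}{\partial z_2}.
$$
Since $HW=0$ and $Hz_2=iz_2$, the field $H$ is tangent to $M=\{r=0\}$. Solving $r=0$ for
$\re z_1$ gives a defining function $\rho=hr$ of the form \eqref{eq:rho}, with $h$ smooth
and $h(0)=1$. Let $v=\im z_1$. On $z_1=0$ we have $\partial r/\partial v=\re i=0$, whence
$$
P(z_2)=h(0,z_2)\,e^{-1/|z_2|^2},\qquad
Q(z_2,0)=\frac{\partial\rho}{\partial v}(0,z_2)
=\frac{\partial h}{\partial v}(0,z_2)\,e^{-1/|z_2|^2}.
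$$
Thus (i)--(iii) hold. But $Hz_1=iz_1^2z_2\not\equiv0$, so $H$ does not have the form
$i\beta\zeta_2\,\partial/\partial\zeta_2$ in any coordinates with $\zeta_1=z_1$.
\end{example}

\section{On the automorphisms of the germs of infinite type}

From now on we assume (i) and (ii), and write $(w,z)$ for $(z_1,z_2)$. We set
$$
q(z)=2\rho_w(0,z)=1-iQ(z,0),
$$
and note that $q(0)=1$, $\rho(0,z)=P(z)$ and $\rho_z(0,z)=P'(z)$.

\subsection{Three lemmas}
Fix $\phi\in\Aut(M,0)$.

\begin{lemma}\label{l1}
There are holomorphic functions $A,B$ with $B(0)=0$ and $B'(0)\ne0$, and a positive smooth
function $\mu$, such that
$$
\phi(w,z)=\big(wA(z)+O(w^2),\ B(z)+O(w)\big)
$$
and
\begin{align}
P(B(z))&=\mu(z)P(z),\label{eq:P}\\
q(B(z))A(z)&=\mu(z)q(z)+O(|z|^\infty).\label{eq:A}
\end{align}
In particular, $A(0)=\mu(0)>0$.
\end{lemma}

\begin{proof}
Write $\rho\circ\phi=h\rho$ with $h$ smooth, real and nonvanishing. Let $\psi$, $B$ and
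$\mu$ be the restrictions of $\phi_1$, $\phi_2$ and $h$ to $w=0$. Then
$$
\re\psi+P(B)+(\im\psi)\,Q(B,\im\psi)=\mu P,
$$
so $\re\psi=o(|\psi|)+O(|z|^\infty)$. If $\psi$ had a nonzero leading term $cz^k$, this
would fail along a ray on which $cz^k>0$. Hence $\psi\equiv0$, which gives the form of
$\phi$ and \eqref{eq:P}. Invertibility of $\phi$ gives $B'(0)\neq0$, and then $\mu>0$ by
\eqref{eq:P} and (i).

Differentiating $\rho\circ\phi=h\rho$ with respect to $w$ at $(0,z)$ yields
$$
\tfrac12q(B)A+P'(B)\frac{\partial\phi_2}{\partial w}=\tfrac12\mu q+h_wP,
$$
and \eqref{eq:A} follows.
\end{proof}

Observe that passing from $\phi$ to $\phi^{-1}$ replaces $B$ by its inverse map and $A(0)$
by $1/A(0)$.

\begin{lemma}\label{l2}
We have $|B'(0)|=1$. If $B'(0)=1$, then $B(z)\equiv z$ and $A\equiv1$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:P} along an orbit $x_{j+1}=B(x_j)$, with $x_0\ne0$ small.

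If $|B'(0)|\neq1$, we may assume $|B'(0)|<1$ by passing to $\phi^{-1}$. Then
$|x_j|\le\theta^j$ for some $\theta<1$, whereas $P(x_j)\geq(\mu(0)/2)^jP(x_0)$. This
contradicts $P=O(|z|^N)$ as soon as $\theta^N<\mu(0)/2$.

Next suppose that $B(z)=z+cz^{k+1}+\cdots$ with $c\neq0$ and $k\geq1$. This time we may
assume $A(0)\geq1$. Since $q(B(z))=q(z)+O(|z|^{k+1})$, formula \eqref{eq:A} gives
$A=\mu+O(|z|^{k+1})$. Thus $\im A=O(|z|^{k+1})$, which for a holomorphic function forces
$A=A(0)+O(|z|^{k+1})$. Consequently, for some $C>0$,
$$
\mu(z)\geq1-C|z|^{k+1}.
$$
The function $\sigma(z)=-1/(kcz^k)$ satisfies $\sigma(B(z))=\sigma(z)+1+O(|z|)$, and $|z|$
is small wherever $\re\sigma(z)$ is large. If we choose $x_0$ with $\re\sigma(x_0)$ large,
induction therefore gives $\re\sigma(x_j)\geq\re\sigma(x_0)+j/2$. So all the $x_j$ are
small, $|x_j|=O(j^{-1/k})$, and $\sum|x_j|^{k+1}<\infty$. By \eqref{eq:P},
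$$
P(x_j)\geq P(x_0)\prod_{l=0}^\infty\big(1-C|x_l|^{k+1}\big)>0\qquad\text{for all }j,
$$
which is impossible because $x_j\to0$.

Hence $B'(0)=1$ implies $B(z)\equiv z$. In that case $\mu\equiv1$ by \eqref{eq:P}, and the
holomorphic function $A-1$ vanishes to infinite order by \eqref{eq:A}.
\end{proof}

\begin{lemma}\label{l3}
If $B(z)\equiv z$ and $A\equiv1$, then $\phi$ is the identity.
\end{lemma}

\begin{proof}
Write $\phi=(w+f,z+g)$ and suppose that $(f,g)\not\equiv(0,0)$. Let $m$ be the largest
integer such that $w^{m+1}$ divides $f$ and $w^m$ divides $g$. By hypothesis $m\geq1$, and
$$
f=w^{m+1}\big(a(z)+O(w)\big),\qquad g=w^m\big(b(z)+O(w)\big),
$$
where $a$ and $b$ are holomorphic and not both identically zero. For $z\neq0$ put
$$
L=b\,P'/P,\qquad E=|a|+|b/z|+|L|.
$$
All estimates below are for $z\to0$. Since $E$ is bounded below by a power of $|z|$, the
functions $P$ and $P'$ are $o(E)$. So is $b$, because $|b|\le|z|E$. We claim that
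\begin{equation}\label{eq:key}
L-a=o(E).
\end{equation}

Fix $\alpha\in\RR$ and let $\omega=i\alpha-1$. Let $p=(w,z)$ be the point of $M$ with
$\im w=\alpha P(z)$. By \eqref{eq:rho}, $w=(\omega+o(1))P(z)$. As $m\ge1$, the segment
from $p$ to $\phi(p)$ lies within distance $O(P(z))$ of $(0,z)$. On this segment,
therefore,
$$
\rho_w=\tfrac12+o(1),\qquad \rho_z=P'(z)+O(P(z)).
$$
Since $\rho$ vanishes at both ends, Rolle's theorem gives a point of the segment at which
$\re[\rho_wf(p)+\rho_zg(p)]=0$. Multiplying by $2/P(z)^{m+1}$, we get
$$
\re\Big[\big(\omega^{m+1}+o(1)\big)\big(a+O(P)\big)
+\big(\omega^m+o(1)\big)\Big(\frac{2P'}{P}+O(1)\Big)\big(b+O(P)\big)\Big]=0.
$$
It follows that
$$
\re\big[\omega^m(\omega a+2L)\big]=o(|a|+|L|)+O(|b|+P+|P'|)=o(E).
$$
Twice the left-hand side equals
$$
S_z(\alpha)=(i\alpha-1)^m\big((i\alpha-1)a+2L\big)
+(-i\alpha-1)^m\big((-i\alpha-1)\bar a+2\bar L\big),
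$$
a polynomial in $\alpha$ of degree at most $m+1$. By Lagrange interpolation, its value at
$\alpha=i$ is a linear combination of $S_z(0),\dots,S_z(m+1)$ with coefficients
independent of $z$. Hence $S_z(i)=o(E)$. But the second summand vanishes at $\alpha=i$,
so $S_z(i)=2(-2)^m(L-a)$. This proves \eqref{eq:key}.

Since $E\le2|a|+|b/z|+|L-a|$, we can rewrite \eqref{eq:key} as
$L-a=o(|a|+|b/z|)$. If $b\equiv0$, this says that $a=o(|a|)$, which is absurd because
then $a\not\equiv0$. So $R=za/b$ is meromorphic at $0$, and
$$
zP'/P=R+o(|R|+1).
$$
Consequently $\re(zP'/P)$ is bounded above near $0$ on some ray $z=re^{i\theta}$. Indeed,
any ray will do if $R$ has no pole, and otherwise we take a ray on which the leading term
of $R$ is negative. On this ray, for some $C$ and $r_0>0$,
$$
r\frac{d}{dr}\log P(re^{i\theta})=2\re\frac{zP'}{P}\leq C\qquad(0<r\le r_0).
$$
Integration gives $P(re^{i\theta})\geq P(r_0e^{i\theta})(r/r_0)^C$, contrary to (ii).
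\end{proof}

\subsection{Proof of Theorem \ref{T1}}
By Lemma \ref{l1}, each $\phi\in\Aut(M,0)$ preserves the line $w=0$ and acts on it by $B$.
Thus $\lambda(\phi)=B'(0)$ is multiplicative. It has modulus one by Lemma \ref{l2}, and
its kernel is trivial by Lemmas \ref{l2} and \ref{l3}. \hfill$\Box$

\section{Analysis of the tangent vector fields}

\subsection{The general case: Proof of Theorem \ref{T2}}
Let $H$ be a holomorphic vector field tangent to $M$ with $H(0)=0$, and let
$\phi^t=(\phi^t_1,\phi^t_2)$, $t\in\RR$, be the flow of the system $\dot w=h_1$,
$\dot z=h_2$. For $t$ in any bounded interval, these maps are defined on a common
neighborhood of the fixed point $0$. Their germs form a one-parameter subgroup of
$\Aut(M,0)$. Theorem \ref{T1} gives $\lambda(\phi^t)=e^{i\beta t}$ for some real $\beta$,
and shows that the flow is trivial if $\beta=0$. Differentiating at $t=0$, we find that
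\begin{equation}\label{eq:beta}
\frac{\partial h_2}{\partial z}(0)=i\beta,\qquad\text{and}\qquad
H\equiv0\ \text{ if }\ \beta=0.
\end{equation}

Now let $H\not\equiv0$, and put $T=2\pi/|\beta|$. By Theorem \ref{T1}, $\phi^T$ is the
identity. Define
$$
\zeta_1=c\int_0^T\phi^t_1\,dt,\qquad
\zeta_2=\frac1T\int_0^Te^{-i\beta t}\phi^t_2\,dt .
$$
By Lemma \ref{l1}, $\zeta_1(0,z)\equiv0$, and we can choose $c>0$ so that
$d\zeta_1(0)=dw$. Also $\partial\zeta_2/\partial z(0)=1$. Hence
$\zeta=(\zeta_1,\zeta_2)$ is a holomorphic coordinate system centered at $0$. The
integrands are $T$-periodic in $t$, so
$$
\zeta\circ\phi^s=(\zeta_1,e^{i\beta s}\zeta_2).
$$
Thus $H=i\beta\zeta_2\,\partial/\partial\zeta_2$, and $M$ is invariant under rotation of
$\zeta_2$.

Since $d\zeta_1(0)=dw$, we can solve the equation of $M$ for $\re\zeta_1$. This gives a
unique defining function $\tilde\rho$ of the form \eqref{eq:rho}, with data $\tilde P$ and
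$\tilde Q$. By uniqueness,
$\tilde\rho(\zeta_1,\zeta_2)=\tilde\rho(\zeta_1,|\zeta_2|)$. The Taylor series of
$\tilde Q(\zeta_2,0)$ therefore contains only powers of $|\zeta_2|^2$, so (iii) holds.
Moreover $\tilde\rho\circ\zeta=h\rho$ with $h(0)=1$. Hence
$\tilde P(\zeta_2(0,z))=h(0,z)P(z)$, so (i) and (ii) hold.

Finally, suppose that $\rho$ satisfies (iii). As $Q$ is real, the Taylor series of $q-1$
is divisible by $z\bar z$. For each $\phi^t$ the same is then true of $q\circ B-1$, and
hence of $A-\mu$ by \eqref{eq:A}. Since $\mu$ is real and $A$ is holomorphic, $A$ is
constant. Therefore $\zeta_1=w+O(w^2)$, and the equation $H\zeta_1=0$ gives
$h_1=O(w^2)$. \hfill$\Box$

\begin{remark}\label{r:sym}
If $\rho(w,z)=\rho(w,|z|)$ from the start, then $H-i\beta z\,\partial/\partial z$ is
tangent to $M$. Applying \eqref{eq:beta} to this field gives
$H=i\beta z\,\partial/\partial z$, with no change of coordinates
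(cf.\ \cite{BJS} and \cite[Corollary 1]{NCM}).
\end{remark}

\subsection{The rigid case: Proof of Theorem \ref{T0}}
Let $Q=0$, and take $\beta$ and $\zeta$ as above. Fix a small real number $v$. Tangency at
the points $(iv-P(z),z)$ gives $\re h_1(iv,z)=O(|z|^\infty)$, so $h_1(iv,\cdot)$ is
constant. By the identity theorem, $h_1$ depends only on $w$. But $H$ vanishes on
$\{\zeta_2=0\}$, which is a graph over the $w$-axis. Hence $h_1\equiv0$.

The flow thus preserves $w$. It fixes $(iv,0)$, which by (i) is the only point of $M$ with
$w=iv$. So $h_2(iv,0)=0$, and differentiating
$h_2\,\partial\zeta_2/\partial z=i\beta\zeta_2$ in $z$ gives
$\partial h_2/\partial z\,(iv,0)=i\beta$. As $M$ is invariant under $w\mapsto w+iv$, the
field
$$
\big(h_2(w+iv,z)-h_2(w,z)\big)\frac{\partial}{\partial z}
$$
is tangent to $M$. Its coefficient vanishes at $0$ together with its $z$-derivative, so
the field is zero by \eqref{eq:beta}. Therefore $h_2$ depends only on $z$.

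The variable $\xi=\zeta_2(0,z)$ now satisfies $H\xi=i\beta\xi$. In the coordinates
$(w,\xi)$ we have $H=i\beta\xi\,\partial/\partial\xi$, and tangency says that $P$ is a
function of $|\xi|$. \hfill$\Box$

\end{document}
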